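\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\git}{/\!\!/}
\newcommand{\codim}{\operatorname{codim}}
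\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{An Optimal Lefschetz Hyperplane Theorem for Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cellular form of the Lefschetz hyperplane theorem for a class of smooth Artin stacks which contains compact Deligne-Mumford stacks and all smooth algebraic stacks with a proper good moduli space. Let $\Z\subset\X$ be the zero locus of any section of a line bundle whose curvature has $k$ positive eigenvalues. Then, up to equivalence of orbispaces, $\X$ is built from $\Z$ out of finitely many discs of dimension at least $k$ modulo compact Lie groups. For hypersurface sections of a map to projective space we raise $k$ to an explicit number $\lambda$. This number is optimal for every stack and every map: for a general section of degree at least two, $(\X,\Z)$ is $(\lambda-1)$-connected and not $\lambda$-connected. For ample divisors on a good moduli space, $\lambda$ is computed from null cones.
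\end{abstract}

\maketitle

\section{Introduction}

A hermitian holomorphic line bundle has \emph{type $k$} if its curvature has at least $k$ positive eigenvalues at each point. In Bott's form \cite{Bott}, the Lefschetz hyperplane theorem (LHT) says that a compact complex manifold is built from the zero locus of a section of such a bundle by attaching cells of dimension at least $k$. Halpern-Leistner \cite[Theorem 2.5]{HL} proved this for compact smooth Deligne-Mumford (DM) stacks and arbitrary sections, with discs modulo finite groups as cells. He suggested that the LHT should extend to Artin stacks, and he proved its homological form for stacks presented by compact manifolds, for certain gerbes, and for reductive quotients of compact manifolds \cite[\S4]{HL}.

In this note we prove the extension, with the cell structure, and we determine the optimal range. The main new case is that of stacks with a proper good moduli space, such as stacks of semistable bundles. These are usually not separated and have no compact atlas.

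In Section \ref{sec_LHT} we introduce a compactness condition which covers these stacks as well as the DM ones, and we prove the LHT for bundles of type $k$ (Theorem \ref{thm_type}). The cells are discs modulo compact Lie groups, and equivalences of orbispaces take the place of the deformation retracts in \cite{HL}. A map $\varphi:\X\to\CP^N$ tends to lose rank at points with large stabilizer, so the type of $\varphi^*\mathcal O(1)$ can be small. We therefore also show (Theorem \ref{thm_lambda}) that for the preimage of any hypersurface, the cells can be taken of dimension at least
\begin{equation}\label{eqn_lambda}
\lambda(\varphi)=\min_{\Y}\big(2\codim\Y+\dim\varphi(\Y)\big),
\end{equation}
where $\Y$ runs over the irreducible closed substacks of $\X$. For varieties this is the bound in the large fiber theorem of Goresky and MacPherson \cite{GM}, which we use in the proof.

Section \ref{sec_morse} supplies the Morse theory behind both theorems. An Artin stack need not have a Riemannian metric or a Morse function. We avoid both by enlarging a sublevel set one chart at a time, as in the bumping method of Andreotti and Grauert \cite{AG}. Inside a single chart we pass to a maximal compact group, and we recover compactness by a flow along orbits of the kind used by Neeman \cite{Nee}.

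In Section \ref{sec_sharp} we show that $\lambda(\varphi)$ can never be improved (Theorem \ref{thm_sharp}). For ample divisors on a good moduli space we compute it from the slice representations. Semistable bundles on a curve satisfy the LHT in the full classical range, but there are stacks of arbitrarily large dimension, birational to their moduli space, with $\lambda=2$.

Some related work should be mentioned. Morse theory was developed for DM stacks by Hepworth \cite{Hep}, and for Lie groupoids with suitable metrics and Morse functions by Ortiz and Valencia \cite{OV}. McQuillan \cite{McQ} proved Lefschetz theorems for low homotopy groups of algebraic DM stacks. For stacks with a good moduli space, the vanishing of \emph{rational cohomology} implied by Theorem \ref{thm_lambda} can also be deduced from Kinjo's base change theorem \cite{Kin} and Artin vanishing. The use of the {\L}ojasiewicz inequality to handle degenerate sections is taken from \cite{HL}.

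\section{Hyperplane theorem for Artin stacks}\label{sec_LHT}

We regard differentiable stacks as topological stacks. Algebraic stacks are of finite type over $\CC$, have affine diagonal, and carry the classical topology. Homotopy groups are those of the classifying space \cite{Noo}.

A \emph{chart} of a differentiable stack $\X$ is an open substack of the form $[W/G]$, where $W$ is a manifold and $G$ is a Lie group with finitely many components. We always fix a maximal compact subgroup $K\subset G$. The following condition is modeled on the theory of Kempf and Ness.

\begin{defn}\label{def_KN}
$\X$ is \emph{KN-compact} if there are smooth functions $\chi_1,\dots,\chi_l\geq0$ on $\X$ with sum $1$ such that the following holds for each $j$. The support of $\chi_j$ is a substack $[C/G]$ of a chart $[W/G]$, and there are a smooth $K$-invariant function $\nu:W\to[0,\infty)$ and a number $R>0$ such that
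\begin{itemize}
\item $\nu|_C$ is proper, and
\item $d\nu$ is nonzero along the orbit $Gw$ at each $w\in C$ with $\nu(w)\geq R$.
\end{itemize}
We call the compact set $C\cap\{\nu\leq R\}$ the $j$th \emph{core}.
\end{defn}

\begin{prop}\label{prop_examples}
The following stacks are KN-compact.
\begin{enumerate}
\item Stacks presented by a proper Lie groupoid with compact orbit space, in particular compact smooth DM stacks.
\item Quotients $[M/G]$ and locally trivial $G$-gerbes over $M$, where $M$ is a compact manifold and $G$ has finitely many components.
\item Smooth algebraic stacks with a proper good moduli space. More generally, smooth algebraic stacks which are proper and representable over a possibly singular algebraic stack with a proper good moduli space.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) there are charts with compact groups by the linearization theorem \cite{CS}. In (1) and (2) we can therefore choose the $\chi_j$ so that each $C$ is compact, and take $\nu=0$.

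For (3), let $\X\to\X'$ be proper and representable, and let $X$ be the good moduli space of $\X'$. By \cite[Theorem 4.12]{AHR}, \'etale locally on $X$ the map $\X'\to X$ is $[A/G]\to A\git G$, with $A$ affine and $G$ reductive. Thus the compact complex space $X$ is covered by open sets $B\subset A\git G$ over which $\X=[W/G]$, with $W\to A|_B$ proper and equivariant. Pull back a finite smooth partition of unity on $X$ with compact supports in such sets.

Embed $A$ in a representation $V$ with a $K$-invariant hermitian norm, and let $\nu$ be the pullback of $|v|^2$. It is proper on $C$. The vectors at which $|v|^2$ is critical along the orbit form a closed cone $\mathcal M$. They have minimal length in their orbits \cite{KN}, so the homogeneous invariants of positive degree have no common zero on $\mathcal M-\{0\}$. By homogeneity $\mathcal M\to V\git G$ is proper. Hence any sufficiently large $R$ will do.
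\end{proof}

Next we say what it means to attach a cell. A topological stack $\X$ has an \emph{orbispace} $\Pi\X$, which records the homotopy type of the stack of maps $[\ast/\Gamma]\to\X$ for every compact Lie group $\Gamma$. The trivial group gives the classifying space. The definition and the three properties we need are in Appendix \ref{app}. A map of stacks is an \emph{equivalence} if it induces an equivalence of orbispaces. Deformation retracts are examples.

\begin{defn}
A map of orbispaces is \emph{$k$-cellular} if it is a finite composition of equivalences and homotopy pushouts of maps
$$\Pi[S^{r-1}/\Gamma]\to\Pi[D^r/\Gamma],\qquad r\geq k,$$
where $\Gamma$ is a compact Lie group acting orthogonally on the disc $D^r$. A map of stacks is $k$-cellular if the induced map of orbispaces is.
\end{defn}

Such maps are stable under composition and homotopy pushout.

Now let $\LL$ be a hermitian line bundle on a differentiable stack $\X$, and let $s$ be a section with zero locus $\Z$. We say that $s$ is \emph{holomorphic of type $k$} if there is a surjective submersion $X_0\to\X$ from a complex manifold on which $\LL$ and $s$ are holomorphic and $\LL$ has type $k$ away from $\Z$. Put $f=|s|^2$. The \emph{index} of a possibly degenerate critical point is the number of negative eigenvalues of the Hessian.

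\begin{claim}[\cite{Bott, HL}]\label{claim_local}
Let $s$ be holomorphic of type $k$. In any chart, every zero of $f$ has a neighborhood on which
\begin{equation}\tag{L}\label{eqn_L}
f^\alpha\leq c\,|\nabla f|\qquad\text{for some }\alpha\in(0,1),\ c>0,
\end{equation}
and every critical point with $f>0$ has index at least $k$.
\end{claim}

\begin{proof}
Both statements pass up and down surjective submersions, so we may check them on $X_0$. There \eqref{eqn_L} is \cite[Theorem A.5]{HL}, since $f$ is locally a positive smooth function times a real analytic one. At a critical point with $f>0$, the Levi form of $f$ is a negative multiple of the curvature. So the Hessian $Q$ satisfies $Q(v)+Q(iv)<0$ for all nonzero $v$ in a complex subspace $E$ of dimension $k$. A real subspace $E'\subset E$ on which $Q\geq0$ has $E'\cap iE'=0$, hence real dimension at most $k$. Thus $Q|_E$ has at least $k$ negative eigenvalues.
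\end{proof}

These are exactly the hypotheses of Theorem \ref{thm_morse} below, which gives our first main result.

\begin{thm}\label{thm_type}
Let $\X$ be KN-compact, and let $\Z$ be the zero locus of a holomorphic section of type $k$. Then $\Z\to\X$ is $k$-cellular. The group of each cell can be taken to be a compact subgroup of the automorphism group of a point of $\X-\Z$.
\end{thm}

\begin{cor}\label{cor_htpy}
We have $\pi_i(\X,\Z)=0$ for $i<k$. Hence $H_i(\X,\Z)=H^i(\X,\Z)=0$ for $i<k$, with arbitrary local coefficients. The same holds for any $k$-cellular inclusion.
\end{cor}

\begin{proof}
On classifying spaces, $[S^{r-1}/\Gamma]\to[D^r/\Gamma]$ is the inclusion of a sphere bundle in a disc bundle of rank $r$, so it is $(r-1)$-connected. Being $(k-1)$-connected is preserved by homotopy pushout and composition.
\end{proof}

\begin{rem}
For DM stacks the groups are finite, and we recover \cite[Theorem 2.5]{HL} up to equivalence of orbispaces. Cases (1) and (2) of Proposition \ref{prop_examples} turn the homological statements \cite[Theorem 4.1, Corollary 4.5]{HL} into cellular ones.
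\end{rem}

\begin{ex}\label{ex_doubled}
Compactness of the underlying space would not be enough. Glue two copies of $\CP^n$, $n\geq2$, along $\CC^n$. The result is a smooth connected quasi-compact scheme, \'etale over $\CP^n$, and the pullback of $\mathcal O(1)$ has type $n$. But the preimage of the hyperplane at infinity is disconnected.
\end{ex}

\subsection{Maps to projective space}

Let $\X$ be a smooth connected algebraic stack and $\varphi:\X\to\CP^N$ a morphism, and define $\lambda(\varphi)$ by \eqref{eqn_lambda}. If $d\varphi$ has rank at least $k$ everywhere on an atlas, then $\dim\varphi(\Y)\geq k-\codim\Y$ for all $\Y$. So $\lambda(\varphi)$ is at least the type of the pulled back Fubini-Study metric.

\begin{thm}\label{thm_lambda}
Suppose that $\X$ is KN-compact, for instance that it has a proper good moduli space. Then for every hypersurface $H\subset\CP^N$ the inclusion $\varphi^{-1}(H)\to\X$ is $\lambda(\varphi)$-cellular.
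\end{thm}

A Veronese embedding does not change $\lambda$, so we may assume $H=\{z_0=0\}$. Let $H_\epsilon=\{|z_0|^2/|z|^2<\epsilon\}$. We use the following theorem for varieties.

\begin{fact}[{\cite[Part II, \S1.2]{GM}}]\label{fact_GM}
Let $M$ be a smooth connected variety and $\psi:M\to\CP^N$ a morphism, not necessarily proper. For any hyperplane $H$ and all small $\epsilon>0$, the pair $(M,\psi^{-1}H_\epsilon)$ is $(\lambda(\psi)-1)$-connected. If $H$ is general, so is $(M,\psi^{-1}H)$. For an embedding, $\lambda(\psi)=\dim M$.
\end{fact}

\begin{claim}\label{claim_strat}
There are Zariski open substacks $\emptyset=\U_0\subset\dots\subset\U_t=\X$ such that each reduced stratum $\Y=\U_j-\U_{j-1}$ has the following properties.
\begin{itemize}
\item $\Y=[Y/GL_n]$ for some $n$ and some smooth connected variety $Y$.
\item $B=\varphi(\Y)$ is a smooth locally closed subvariety of $\CP^N$.
\item $Y\to B$ is a $U(n)$-equivariantly locally trivial bundle, whose fiber is $U(n)$-homotopy equivalent to a finite $U(n)$-CW complex.
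\end{itemize}
\end{claim}

\begin{proof}
By noetherian induction it suffices to find such a $\Y$ which is nonempty and open in a given nonempty reduced closed substack. By \cite[Proposition 2.6]{HR} there is a nonempty open substack $[Y/GL_n]$ with $Y$ quasi-affine, and we may take $Y$ smooth and connected. Equivariant resolution gives a smooth equivariant compactification $\bar Y$, mapping to $\CP^N$, with simple normal crossing boundary. Restrict to a smooth dense open subset $B$ of the image over which $\bar Y$ and all intersections of boundary components are smooth. Vector fields on $B$ lift to vector fields tangent to the boundary, which become $U(n)$-invariant after averaging. Their flows give the local trivializations. The fiber retracts equivariantly onto a compact $U(n)$-manifold with boundary, and this is a finite $U(n)$-CW complex \cite{Ill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lambda}]
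Let $\T=\varphi^{-1}(H_\epsilon)$. The pullback of $|z_0|^2/|z|^2$ satisfies \eqref{eqn_L}, so $\varphi^{-1}(H)\to\T$ is an equivalence for small $\epsilon$ by Lemma \ref{lem_nbhd} below. Fix a stratum $\Y=\U_j-\U_{j-1}$, and put $c=\codim\Y$ and $d=\dim B$. Since $2c+d\geq\lambda(\varphi)$, it suffices to show that $\T\cup\U_{j-1}\to\T\cup\U_j$ is $(2c+d)$-cellular for all small $\epsilon$. By Lemma \ref{lem_Pi}(1) this map is a homotopy pushout of
$$\U':=\U_{j-1}\cup(\T\cap\U_j)\longrightarrow\U_j.$$

Let $\mathfrak S\to\Y$ be the bundle of real rays in the normal bundle, and let $\tilde\U\to\U_j$ be the real oriented blowup along $\Y$, whose boundary is $\mathfrak S$. These are defined for stacks because they commute with submersions. Then $\U_{j-1}\to\tilde\U$ is an equivalence, and $\Pi\U_j$ is the homotopy pushout of $\Pi\tilde\U\leftarrow\Pi\mathfrak S\to\Pi\Y$. Indeed, by Lemma \ref{lem_Pi} both assertions can be checked over open substacks of a chart, with $K$ in place of $G$, where they follow from the equivariant tubular neighborhood theorem.

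The same applies to $\Y'=\Y\cap\T$ inside $\U'$. The blowup of $\U'$ is open in $\tilde\U$ and is also equivalent to $\U_{j-1}$. Comparing the two pushouts, we find that $\Pi\U'\to\Pi\U_j$ is a homotopy pushout of
$$\Pi\mathfrak S\cup_{\Pi(\mathfrak S|_{\Y'})}\Pi\Y'\longrightarrow\Pi\Y.$$
Let $E$ be the pullback to $Y$ of the normal bundle, with a $U(n)$-invariant metric. Put $B'=B\cap H_\epsilon$ and $Y'=Y|_{B'}$. By Lemma \ref{lem_Pi} the last map is induced by the map of $U(n)$-spaces
\begin{equation}\label{eqn_thom}
S(E)\cup_{S(E|_{Y'})}D(E|_{Y'})\longrightarrow D(E),
\end{equation}
where $S$ and $D$ denote sphere and disc bundles and the source is a homotopy pushout.

The semialgebraic sets $B$ and $B'$ have finite homotopy type, and $(B,B')$ is $(d-1)$-connected by Fact \ref{fact_GM}. By cell trading \cite[\S7]{Coh}, $B$ is obtained from $B'$ up to homotopy by attaching finitely many cells of dimension at least $d$. The bundle $Y\to B$ is equivariantly trivial over each cell. Hence $Y$ is obtained from $Y'$, up to $U(n)$-homotopy, by attaching finitely many cells $U(n)/\Gamma\times D^r$ with $r\geq d$. Over such a cell $E$ is induced from a representation of $\Gamma$ of real dimension $2c$. So \eqref{eqn_thom} is built from the cells $U(n)\times_\Gamma(D^r\times D^{2c})$, whose quotient stacks are $[D^{r+2c}/\Gamma]$.
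\end{proof}

\section{Morse theory of Artin stacks}\label{sec_morse}

Throughout this section $\X$ is KN-compact, with the data of Definition \ref{def_KN} fixed, and $f\geq0$ is a smooth function on $\X$. We write $\Z=f^{-1}(0)$ and $\X^{a)}=\{f<a\}$. We first retract each chart onto its core. Then we compare two sublevel sets, and finally we compare a small sublevel set with $\Z$.

\begin{lem}\label{lem_core}
In each chart there is a $K$-equivariant strong deformation retraction of $C$ onto the core which keeps every point in its $G$-orbit and does not increase $\nu$.
\end{lem}

\begin{proof}
Choose a $K$-invariant inner product on $\mathfrak g$, and define $\mu:W\to\mathfrak g$ by $\langle\mu(w),\xi\rangle=d\nu_w(\xi\cdot w)$. The vector field $w\mapsto-\mu(w)\cdot w$ is $K$-invariant, its integral curves stay in $G$-orbits, and $\nu$ has derivative $-|\mu|^2$ along it. Since $\nu|_C$ is proper, its forward flow on $C$ exists for all time. For each $R'$, the function $|\mu|$ has a positive lower bound on the compact set $C\cap\{R\leq\nu\leq R'\}$. So each point of $C$ reaches the core in finite time, and this time is continuous by transversality. Stop the flow at that time.
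\end{proof}

In particular $f$ takes all of its values on the cores, so it is bounded.

\begin{prop}\label{prop_bump}
Let $I\subset(0,\infty)$ be a compact interval containing $[a,b]$ in its interior. Consider the critical points of $f$ which lie in the cores and have value in $I$.
\begin{enumerate}
\item If there are none, then $\X^{a)}\to\X^{b)}$ is an equivalence.
\item If they all have index at least $k$, then $\X^{a+\sigma)}\to\X^{b+\sigma)}$ is $k$-cellular for almost all sufficiently small $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Reduction to one chart.} Let $\kappa:\RR\to[0,1]$ be smooth, supported in $I$, and equal to $1$ near $[a,b]$. For a large integer $n$ put
$$\delta=(b-a)/n,\qquad\theta_j=\delta\,\kappa(f)\chi_j,\qquad f_j=f-\theta_1-\dots-\theta_j.$$
Having nonzero differential is an open condition on $2$-jets. So is having either nonzero differential or index at least $k$. We may thus fix $n$ so large that, for all $j$ and all $t\in[0,1]$, the function $f_{j-1}-t\theta_j$ satisfies the relevant one of these conditions on the compact intersection of the $j$th core with $f^{-1}(I)$.

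Consider the levels $c=a+\sigma+i\delta$ for $0\leq i<n$. In case (1) take $\sigma=0$. In case (2), by Sard's theorem, for almost all small $\sigma$ these levels are regular values of all the $f_j$ in all the charts. Since $f_l=f-\delta\kappa(f)$, we have
$$\X^{c)}=\{f_0<c\}\subset\{f_1<c\}\subset\dots\subset\{f_l<c\}=\X^{c+\delta)}.$$
It suffices to treat the $j$th inclusion. Work in the $j$th chart, write $g=f_{j-1}$ and $\theta=\theta_j$, and put
$$P=\{\theta>0\}\subset C,\qquad P_t=P\cap\{g-t\theta<c\}.$$
The open substacks $\{f_{j-1}<c\}$ and $[P_1/G]$ cover $\{f_j<c\}$ and intersect in $[P_0/G]$. By Lemma \ref{lem_Pi} it suffices to treat $[P_0/K]\to[P_1/K]$.

\emph{A $K$-invariant function.} Let $\beta=\beta_0\circ\nu$, where $\beta_0$ is smooth, vanishes on $(-\infty,R]$, has positive derivative on $(R,\infty)$, and is unbounded. Define
$$\tau=\frac{g+\beta-c}{\theta}:P\to\RR.$$
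The retraction of Lemma \ref{lem_core} preserves $g$ and $\theta$ and does not increase $\beta$. It therefore retracts both $\{\tau<t\}$ and $P_t$ onto the intersection of $P_t$ with the core. So $\{\tau<t\}\subset P_t$ is a $K$-homotopy equivalence, and we must compare $\{\tau<0\}$ with $\{\tau<1\}$.

Let $t\in[0,1]$. At a point of $\bar P$ outside the core, $g+\beta-t\theta$ has nonzero derivative along the orbit, because $g$ and $\theta$ are $G$-invariant. On the core, $\beta$ vanishes to infinite order. Hence the critical points of $g+\beta-t\theta$ in $\bar P$ lie in the core, and they are critical points of $g-t\theta$ with the same value and Hessian. Now $\tau-t=(g+\beta-t\theta-c)/\theta$. It follows that $0$ and $1$ are regular values of $\tau$. Moreover $\tau$ has no critical points in $\tau^{-1}[0,1]$ in case (1), and only critical points of index at least $k$ in case (2).

\emph{The Palais-Smale condition.} Choose a complete $K$-invariant metric on $W$, and multiply it by $\theta^{-2}$ on $P$. The new metric is complete, because $\theta$ is bounded, is smooth on $W$, and vanishes on $\partial P$. The new norm of $d\tau$ equals the old norm of $d(g+\beta)-\tau\,d\theta$. The function $\beta$ is bounded on $\{\tau\leq1\}$, so this set has compact closure in $W$.

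Take a sequence in $\tau^{-1}[0,1]$ along which the new norm of $d\tau$ tends to $0$. A subsequence converges to some $w\in\bar P$. Suppose that $\theta(w)=0$. Then $d\theta(w)=0$ since $\theta\geq0$, so $w$ is a critical point of $g+\beta$ with value $c$. This has been excluded. Thus $w\in P$, and $\tau$ satisfies the Palais-Smale condition on $\tau^{-1}[0,1]$.

\emph{Conclusion.} In case (1), the gradient flow of $\tau$ shows that $\{\tau<0\}\subset\{\tau<1\}$ is a $K$-homotopy equivalence. In case (2), the critical set in $\tau^{-1}[0,1]$ is a compact subset of $\tau^{-1}(0,1)$. By Wasserman's density lemma \cite[Lemma 4.8]{Was} and a cutoff, an invariant perturbation of $\tau$, arbitrarily $C^2$-small and supported near this set, has only nondegenerate critical orbits in $\tau^{-1}[0,1]$. They are finite in number, and by openness they still have index at least $k$. By equivariant Morse theory \cite[Theorem 4.6]{Was}, $\{\tau<1\}$ is obtained from $\{\tau<0\}$, up to $K$-homotopy, by attaching one cell $K\times_\Gamma D^r$ for each critical orbit $K/\Gamma$ of index $r$. Its quotient stack is $[D^r/\Gamma]$.
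\end{proof}

\begin{lem}\label{lem_nbhd}
Suppose that in each chart $f$ satisfies \eqref{eqn_L} near each of its zeros. Then $\Z\to\X^{\epsilon)}$ is an equivalence for all small $\epsilon>0$.
\end{lem}

\begin{proof}
By \eqref{eqn_L} and compactness, $f$ has no critical points with small positive value in the cores. By Proposition \ref{prop_bump}(1), the inclusions $\X^{\epsilon')}\subset\X^{\epsilon)}$ are equivalences for small $\epsilon'<\epsilon$.

Call a map of towers of orbispaces $A^\epsilon\to B^\epsilon$ a \emph{pro-equivalence} if
$$\operatorname{colim}_{\epsilon\to0}\operatorname{Map}(B^\epsilon,T)\to\operatorname{colim}_{\epsilon\to0}\operatorname{Map}(A^\epsilon,T)$$
is a weak equivalence for every orbispace $T$. For towers whose transition maps are equivalences, this just says that the map is an equivalence. So it suffices to show that $\Pi\Z\to\Pi\X^{\epsilon)}$ is a pro-equivalence.

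For $\epsilon<1/l$, the open substacks $\{f<\epsilon,\ \chi_j>1/l-\epsilon\}$ cover $\X^{\epsilon)}$. Pro-equivalences are stable under finite homotopy colimits, because filtered colimits of spaces commute with finite homotopy limits. By Lemma \ref{lem_Pi}(1) we may therefore pass to the intersection of the members of this cover indexed by a nonempty set $J$. In the chart of any one element of $J$, this intersection is $[O^\epsilon/G]$, where
$$O^\epsilon=\{f<\epsilon,\ \chi_j>1/l-\epsilon\text{ for all }j\in J\}\subset C.$$
Let $Z^\epsilon=O^\epsilon\cap\{f=0\}$. We must show that $\Pi[Z^\epsilon/K]\to\Pi[O^\epsilon/K]$ is a pro-equivalence.

Fix $\epsilon$ and a $K$-invariant metric. By \eqref{eqn_L} and \cite[Corollary A.4]{HL}, the flow of $-\nabla f$ retracts an open neighborhood $O\subset O^\epsilon$ of $Z^\epsilon$ onto $Z^\epsilon$. Replacing $O$ by $KO$ makes this retraction equivariant. As $\epsilon'\to0$, the intersections of the core with the closures of the $O^{\epsilon'}$ are compact sets which decrease to a subset of $Z^\epsilon$. So they lie in $O$ for small $\epsilon'$.

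Now apply the retraction of Lemma \ref{lem_core} and then the gradient flow. This is a $K$-homotopy, through maps of pairs, from the inclusion $(O^{\epsilon'},Z^{\epsilon'})\to(O^\epsilon,Z^\epsilon)$ to a map which factors through $(Z^\epsilon,Z^\epsilon)$. Along a suitable sequence $\epsilon\to0$, every transition map of our tower of arrows thus factors through an identity arrow. The map of colimits above is then a colimit of identity maps, hence a weak equivalence.
\end{proof}

Combining the lemma with Proposition \ref{prop_bump}(2), for $a$ small and $b>\sup f$, we obtain the main result of this section. It does not require the critical points to be nondegenerate.

\begin{thm}\label{thm_morse}
Let $f\geq0$ be a smooth function on a KN-compact stack $\X$. Assume that in each chart
\begin{itemize}
\item $f$ satisfies \eqref{eqn_L} near each of its zeros, and
\item every critical point with $f>0$ has index at least $k$.
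\end{itemize}
Then $f^{-1}(0)\to\X$ is $k$-cellular, and the groups of the cells are compact subgroups of automorphism groups of points with $f>0$.
\end{thm}

\section{The optimal range}\label{sec_sharp}

We now show that the bound in Theorem \ref{thm_lambda} is attained for every $\X$ and every $\varphi$. For general hypersurfaces no compactness is needed.

\begin{thm}\label{thm_sharp}
Let $\X$ be any smooth connected algebraic stack, $\varphi:\X\to\CP^N$ a morphism, and $\lambda=\lambda(\varphi)$. Let $\Z$ be the preimage of a general hypersurface of degree $m$. Then $\pi_i(\X,\Z)=0$ for $i<\lambda$, and
$$H^\lambda(\X,\Z;\FF_p)\neq0\qquad\text{for every prime }p\text{ dividing }m.$$
In particular, if $m\geq2$ then $(\X,\Z)$ is $(\lambda-1)$-connected and not $\lambda$-connected.
\end{thm}

The pair $(\CP^n,\CP^{n-1})$ shows that $m\geq2$ is needed in the last sentence. Example \ref{ex_doubled} shows that generality is needed for the vanishing. We begin with a lemma on perverse sheaves. We use Artin vanishing in the form that $Rh_!$ is left $t$-exact for an affine morphism $h$ \cite[4.1.2]{BBD}.

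\begin{lem}\label{lem_perverse}
Let $\cP\neq0$ be a perverse sheaf of $\FF_p$-vector spaces on $\CP^N$, and let $p$ divide $m$. For a general form $F$ of degree $m$, the open set $U_F=\{F\neq0\}$ has $H^0_c(U_F,\cP)\neq0$.
\end{lem}

\begin{proof}
First let $m=p$. Let $q:\CC^{N+1}-\{0\}\to\CP^N$ be the projection, and let $\cQ$ be the intermediate extension of $q^*\cP[1]$ to $\CC^{N+1}$. The hypersurface $F=0$ is transverse to a Whitney stratification adapted to $\cP$. Together with Euler's formula, this shows that $F$ has no critical points on the preimages of the strata. So the graph of $dF$ meets the singular support of $\cQ$ only over the origin. It does meet it there, since $dF(0)=0$ and the origin lies in the closed support of $\cQ$.

At such an isolated intersection, the perverse vanishing cycles $\Phi$ of $\cQ$ at the origin lie in degree $0$. By the vanishing index theorem \cite{Mas}, $\dim\Phi$ is the local intersection number of the graph with the characteristic cycle. This cycle is effective and its support is the singular support, so $\Phi\neq0$. By homogeneity we may use $M=\{F=1\}$ as the Milnor fiber, and there is an exact sequence
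$$H^0(M,q^*\cP)=H^{-1}(M,\cQ)\to\Phi\to\mathcal H^0(\cQ)_0.$$
The last term vanishes for an intermediate extension. Thus $H^0(M,q^*\cP)\neq0$. Applying this to the Verdier dual of $\cP$ gives $H^0_c(M,q^*\cP)\neq0$.

Now $M\to U_F$ is a cyclic covering of degree $p$. Over $\FF_p$, the regular representation of its group is an iterated extension of trivial representations. Hence $R\Gamma_c(M,q^*\cP)$ is an iterated extension of copies of $R\Gamma_c(U_F,\cP)$, and $H^0_c(U_F,\cP)\neq0$.

For arbitrary $m$ divisible by $p$, let $A$ be the affine space of forms of degree $m$. Let $\pr_1,\pr_2$ be the projections of $\{(F,y):F(y)\neq0\}\subset A\times\CP^N$, and put $\cR=R\pr_{1!}\pr_2^*\cP$. The stalk of $\mathcal H^0(\cR)$ at $F$ is $H^0_c(U_F,\cP)$. It is nonzero when $F$ is a power of a general form of degree $p$. Since $\pr_1$ is affine, $\cR[\dim A]\in{}^pD^{\geq0}$. Therefore $\cR\in D^{\geq0}$, and $i^!\cR\in D^{\geq1}$ for the inclusion $i$ of any proper closed subvariety. So the nonzero constructible sheaf $\mathcal H^0(\cR)$ is not supported on such a subvariety, and its general stalk is nonzero.
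\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Let $X_\bullet$ be the \v{C}ech nerve of a smooth affine atlas, let $\varphi_a:X_a\to\CP^N$ be the induced maps, and let $Z_a\subset X_a$ be the preimage of $\Z$. An irreducible subvariety of $X_a$ has codimension at least that of the closure of its image in $\X$. So $\lambda(\varphi_a)\geq\lambda$ on each component of $X_a$. By Fact \ref{fact_GM} and a Veronese embedding, for a general hypersurface $H$ the pairs $(X_a,Z_a)$ with $a\leq\lambda$ are $(\lambda-1)$-connected. A map of semisimplicial spaces which is $(n-a)$-connected in each degree $a$ has $n$-connected realization \cite[Lemma 2.4]{ERW}. This proves the vanishing.

For the nonvanishing let $\cK=R\varphi_*\FF_p$. Its cohomology sheaves are constructible, by the spectral sequence $E_1^{a,b}=R^b\varphi_{a*}\FF_p\Rightarrow\mathcal H^{a+b}(\cK)$. Apply smooth base change and Deligne's generic base change theorem \cite[Th.~finitude, 1.9]{Del}, over the universal hypersurface, to finitely many $\varphi_a$. We find that for general $H$ the map $\cK|_H\to R(\varphi|_\Z)_*\FF_p$ is an isomorphism on cohomology sheaves of degree at most $\lambda+1$. By the five lemma,
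\begin{equation}\label{eqn_compact}
H^\lambda(\X,\Z;\FF_p)\cong H^\lambda_c(\CP^N-H,\cK).
\end{equation}

For $y\in\CP^N$ let $e(y)$ be the codimension of $\varphi^{-1}(y)$ in $\X$, with $e(y)=\infty$ if the fiber is empty. For any finite algebraic stratification of $\CP^N$ on whose strata $B$ the function $e$ is constant, we have
\begin{equation}\label{eqn_fibers}
\lambda=\min_B\big(2e(B)-\dim B\big).
\end{equation}
Indeed, if $\Y$ has codimension $c$ and image of dimension $d$, then $e\leq c+d$ on that image, and the image meets a stratum of dimension at least $d$. Conversely, an irreducible stratum $B$ with $e(B)<\infty$ is dominated by a component of its preimage of codimension $e(B)-\dim B$.

The costalk $i_y^!\cK$ is the cohomology of $\X$ with supports in $\varphi^{-1}(y)$. Stratify this fiber by smooth substacks and use the Thom isomorphism. It follows that the lowest nonzero cohomology of the costalk lies in degree exactly $2e(y)$. Refine the stratification so that it is adapted to a sufficiently high truncation of $\cK$. A constructible complex lies in ${}^pD^{\geq n}$ if and only if its costalks at the points of each stratum $B$ lie in degrees at least $n+\dim B$. By \eqref{eqn_fibers}, therefore, $\cK\in{}^pD^{\geq\lambda}$ and $\cP={}^p\mathcal H^\lambda(\cK)\neq0$. By Artin vanishing the right side of \eqref{eqn_compact} equals $H^0_c(\CP^N-H,\cP)$. This is nonzero by Lemma \ref{lem_perverse}.
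\end{proof}

Suppose now that $\X$ is smooth and connected, with a projective good moduli space $\pi:\X\to X$. A closed point $x$ has a reductive stabilizer $G_x$ and a slice representation $V_x$, with $\dim V_x-\dim G_x=\dim\X$. Let $\cN_x\subset V_x$ be the null cone, that is, the set of vectors whose orbit closure contains $0$.

\begin{cor}\label{cor_gms}
Put
$$\lambda(\X)=\min_{x\text{ closed}}\big(2\codim_{V_x}\cN_x-\dim V_x^{G_x}\big).$$
For every effective ample Cartier divisor $Z\subset X$, the inclusion $\pi^{-1}(Z)\to\X$ is $\lambda(\X)$-cellular. If $A$ is very ample, $m\geq2$, and $Z\in|mA|$ is general, then it is not $\lambda(\X)$-connected.
\end{cor}

\begin{proof}
By \cite[Theorems 1.2 and 4.12]{AHR}, near $\pi(x)$ the map $\pi$ is \'etale locally $[V_x/G_x]\to V_x\git G_x$. So the fiber over $\pi(x)$ has codimension $\codim_{V_x}\cN_x$. This number is constant on the connected Luna stratum through $\pi(x)$, which has dimension $\dim V_x^{G_x}$ \cite{Luna}. By \eqref{eqn_fibers}, $\lambda(\X)=\lambda(\varphi)$ whenever $\varphi$ is $\pi$ followed by a projective embedding. A multiple of $Z$ is a hyperplane section for such an embedding, so Theorems \ref{thm_lambda} and \ref{thm_sharp} apply.
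\end{proof}

\begin{ex}
The classical range can fail by an arbitrary amount. Let $\CC^*$ act on $\CC^{1+n}$ with weights $(-1,1,\dots,1)$. The good moduli map $[\CC^{1+n}/\CC^*]\to\CC^n$ is an isomorphism away from the origin, so it extends to a smooth $n$-dimensional stack $\X\to\CP^n$. The null cone at the origin has codimension one. Thus $\lambda(\X)=2$ for all $n\geq2$, and the preimage $\Z$ of a general quadric has $\pi_2(\X,\Z)\neq0$.
\end{ex}

\begin{ex}
Suppose that every $V_x$ is self-dual. We recall the smallness estimate of \cite{MR} and \cite[\S7.2]{BDIKP}. By the Hilbert-Mumford criterion, $\cN_x$ is a finite union of sets $G_xV^+$, where $V^+$ is the positive weight space of a cocharacter. Self-duality gives $2\dim V^+\leq\dim V_x-\dim V_x^{G_x}$, and $V^+$ is preserved by a Borel subgroup. Hence
$$2\dim\cN_x\leq\dim V_x-\dim V_x^{G_x}+\dim G_x-\rk G_x,$$
and $\lambda(\X)\geq\dim\X+\min_x\rk G_x$.

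For instance, let $\X$ be the stack of semistable bundles of rank $r$ and any fixed degree on a smooth projective curve of genus $g\geq2$. For stable bundles $E_1,E_2$ of the same slope, $\dim\operatorname{Ext}^1(E_1,E_2)$ is symmetric in $E_1,E_2$ by Riemann-Roch. So the slices $\operatorname{Ext}^1(E,E)$ at polystable bundles are self-dual. All stabilizers have positive rank, and $\lambda(\X)\leq\dim X$ always holds. Thus $\lambda(\X)=r^2(g-1)+1=\dim X$. For the preimage $\Z$ of any ample divisor we get $\pi_i(\X,\Z)=0$ for $i<\dim X$, even when $X$ is singular.
\end{ex}

\appendix
\section{The orbispace of a stack}\label{app}

We follow Gepner and Henriques \cite{GH}. For topological stacks $\Y$ and $\X$, let $\operatorname{Map}(\Y,\X)$ be the realization of the simplicial groupoid $\operatorname{Hom}(\Delta^\bullet\times\Y,\X)$. With these mapping spaces, the stacks $[\ast/\Gamma]$ for compact Lie groups $\Gamma$ form an $\infty$-category. An \emph{orbispace} is a presheaf of spaces on it, and
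$$\Pi\X(\Gamma)=\operatorname{Map}([\ast/\Gamma],\X).$$
Equivalences and homotopy pushouts of orbispaces are detected separately for each $\Gamma$. Since our groups $G$ need not be compact, we verify the properties used above. All stacks here are locally of the form $[M/G]$, with $M$ a topological space and $G$ a Lie group with finitely many components.

\begin{lem}\label{lem_Pi}
\begin{enumerate}
\item If open substacks $\U$ and $\U'$ cover $\X$, then $\Pi\X$ is the homotopy pushout of $\Pi\U\leftarrow\Pi(\U\cap\U')\to\Pi\U'$.
\item If $K\subset G$ is maximal compact, then $[M/K]\to[M/G]$ is an equivalence.
\item The functor $M\mapsto\Pi[M/K]$ takes $K$-homotopies to homotopies and $K$-homotopy pushouts to homotopy pushouts.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\X^\Gamma$ be the stack of maps $[\ast/\Gamma]\to\X$. Then $[M/G]^\Gamma$ is the quotient by $G$ of the space of pairs $(\rho,y)$, where $\rho:\Gamma\to G$ is a continuous homomorphism and $y$ lies in the fixed set $M^\rho$. So $\X^\Gamma$ is again locally a quotient stack. Its singular complex $\Pi\X(\Gamma)$ is weakly equivalent to its classifying space \cite{CN}. A classifying space restricts to a classifying space over each open substack \cite{Noo}. Since $\U^\Gamma$ and $\U'^\Gamma$ cover $\X^\Gamma$, (1) follows from the same statement for spaces.

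Conjugacy classes in $\operatorname{Hom}(\Gamma,G)$ are open \cite{LW}. The description above therefore gives, naturally in $M$,
$$\Pi[M/G](\Gamma)\simeq\coprod_{[\rho]}EZ_G(\rho)\times_{Z_G(\rho)}M^\rho,$$
where $[\rho]$ runs over the conjugacy classes and $Z_G(\rho)$ is the centralizer. This proves (3), since fixed points and Borel constructions commute with double mapping cylinders and with products with an interval.

For (2), write $[M/K]=[(M\times G/K)/G]$. By the formula it suffices to show that each $(G/K)^\rho$ is contractible. This holds because $\rho(\Gamma)$ is conjugate into $K$, and $G/K$ is $K$-equivariantly homeomorphic to a linear representation of $K$ \cite[XV.3.1]{Hoc}.
\end{proof}

\end{document}
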